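\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\aq}{/\!\!/}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[Quadrics and Flag Varieties as Direct Summands]{Odd Quadrics, Flag Varieties, and Direct Summands of Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

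\begin{abstract}
Let $R_n$ denote the homogeneous coordinate ring of a smooth complex quadric in $n\geqs 3$ variables. We first show that $R_n$ is a graded direct summand of a polynomial ring; this settles the case of odd $n\geqs 7$, left open by Mallory. The proof identifies the cone of pure spinors both with a reductive quotient of a vector space and with the affine closure of a homogeneous space for $\Spin_n$. We then iterate the construction to prove that the ring of functions on $G/U$ is a direct summand of a polynomial ring for every semisimple group $G$ of classical type. The same follows for the coordinate rings of all flag varieties of $G$ and for its algebras of covariants, and Hochster's theorem on normal toric rings extends to the affine horospherical varieties of $G$. Lastly, we deduce that all these rings have Bernstein-Sato polynomials, and that their local cohomology modules have finitely many associated primes.
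\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a commutative ring $S$, a subring $R\subset S$ is called a {\it direct summand} of $S$ if the inclusion has an $R$-linear retraction. Direct summands of polynomial rings over $\C$ are Cohen-Macaulay \cite{HR}, have rational singularities \cite{Bo}, and share many of the finiteness properties of regular rings \cite{NB,AHN}. The standard examples are the rings of invariants of linear actions of reductive groups. When a ring does not come with such a description, it is hard to tell whether it is a direct summand.

In \cite{Ma2}, Mallory studied this question for homogeneous coordinate rings. Smooth hypersurfaces of degree at least $3$ never give direct summands, which leaves the quadrics
$$R_n:=\C[x_1,\dots,x_n]/(x_1^2+\cdots+x_n^2),\qquad n\geqs 3.$$
The ring $R_3$ is toric, and for even $n$ classical invariant theory exhibits $R_n$ as a ring of invariants (see \cite[Section 4]{Ma2}). Mallory proved that $R_5$ is a direct summand, and recorded the case of odd $n\geqs 7$ as open \cite[Remark 4.4]{Ma2}. Here we show that every $R_n$ is a graded direct summand of a polynomial ring. We do so by taking invariants twice:
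$$R_n\cong \C[X]^{\Spin_{n-2}}\qquad\text{and}\qquad \C[X]\cong \C\big[\End(\C^{n-1})\oplus\Lambda^2(\C^{n-1})^*\big]^{\SL_{n-1}},$$
where $X$ is the cone of pure spinors for $\Spin_{2n-2}$. This is Theorem \ref{quadric-thm}, and it completes the classification for smooth hypersurfaces (Corollary \ref{hyp-cor}).

The proof rests on two descriptions of $X$, and both have analogues for the cone over a Lagrangian Grassmannian. The first (Theorem \ref{cone-thm}) presents $X$ as a quotient of a vector space. The second (Theorem \ref{closure-thm}) says that $X$ is the affine closure of $G/U_P$, where $G$ is $\Spin_n$ or $\Sp_n$ and $U_P$ is the unipotent radical of the stabilizer of an isotropic line. It comes from a bound on the codimension of the Lagrangians that are in special position with respect to an orthogonal decomposition. The two descriptions make different symmetries of $X$ visible. This does no harm, since a Reynolds operator on $\C[X]$ does not require the group to act on the ambient polynomial ring.

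Now let $U$ be a maximal unipotent subgroup of a semisimple group $G$. For $G=\SL_n$, Dancer-Kirwan-Swann \cite[Section 4]{DKS} describe the affine closure of $G/U$ as a reductive quotient of a vector space of quiver representations. The orthogonal and symplectic quiver models in \cite{DDKS} are cut out by isotropy equations, so they do not start from a polynomial ring. We prove that $\C[G/U]$ is a direct summand of a polynomial ring in all of the types $A$, $B$, $C$ and $D$ (Theorem \ref{basic-thm}). The same then holds for the Cox rings and homogeneous coordinate rings of all flag varieties of these types, and for algebras of covariants (Corollaries \ref{flag-cor} and \ref{cov-cor}). We also treat one exceptional flag variety, the Cayley plane (Proposition \ref{cayley-prop}).

In \cite{Ho}, Hochster showed that a normal affine toric variety has as its coordinate ring a direct summand of a regular ring. Theorem \ref{horo-thm} extends this from tori to normal affine horospherical varieties of reductive groups of classical type. Consequences for local cohomology and differential operators are collected in Section \ref{dmod-sec}.

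\section{Preliminaries}

All varieties, algebras and groups are over $\C$, and all actions of algebraic groups on algebras are rational.

\subsection{Direct Summands}

An inclusion of algebras $R\subset S$ {\it splits} if there is an $R$-linear map $S\to R$ sending $1$ to $1$.

\begin{defn}
An algebra $R$ is a {\bf polynomial summand} if it has a split inclusion into a polynomial ring in finitely many variables. A graded algebra $R$ is a {\bf graded polynomial summand} if this inclusion can be chosen so that, for some $c>0$, elements of degree $j$ go to forms of degree $cj$.
\end{defn}

\begin{lem}\label{closure-lem}
Let $A$ and $A'$ be polynomial summands.
\begin{enumerate}
\item If $R\subset A$ splits, then $R$ is a polynomial summand.
\item $A\otimes A'$ is a polynomial summand.
\item If a reductive group $K$ acts on $A$ by algebra automorphisms, then $A^K\subset A$ splits, and so $A^K$ is a polynomial summand.
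\end{enumerate}
\end{lem}

\begin{proof}
For (1) compose the retractions, and for (2) take their tensor product. For (3), the Reynolds operator $A\to A^K$ is an $A^K$-linear retraction.
\end{proof}

\subsection{Geometric Invariant Theory}

For a closed subgroup $H$ of an affine algebraic group $G$, we write $\C[G]^H=\C[G/H]$ for the functions invariant under right translation by $H$. The group $G$ acts on this algebra by left translation, and the normalizer of $H$ acts by right translation. If $G$ acts on an algebra $A$, then evaluation at the identity gives an isomorphism of algebras
\begin{equation}\label{transfer}
\big(A\otimes \C[G]^H\big)^G\cong A^H.
\end{equation}
This is the {\it transfer principle} \cite[Theorem 9.1]{Gr}.

On a normal variety, regular functions extend across closed subsets of codimension at least $2$. This gives the following.

\begin{lem}\label{codim2-lem}
Let $X$ be an irreducible normal affine $G$-variety, and let $x\in X$ have stabilizer $H$. If $Gx$ is open and its complement has codimension at least $2$, then the orbit map induces an isomorphism $\C[X]\cong\C[G]^H$.
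\end{lem}

We will recognize quotients by a form of Igusa's criterion (compare \cite[Theorem 4.12]{PV}).

\begin{lem}\label{igusa-lem}
Let a reductive group $\Gamma$ act on a vector space $W$, and let $\varphi\colon W\to X$ be a surjective $\Gamma$-invariant morphism onto a normal affine variety. Suppose that the fibers of $\varphi$ over some non-empty open subset of $X$ are single orbits. Then $\varphi^*\colon \C[X]\to\C[W]^\Gamma$ is an isomorphism.
\end{lem}

\begin{proof}
The induced morphism $W\aq\Gamma\to X$ is bijective over a non-empty open set, and hence birational. So every $f\in\C[W]^\Gamma$ equals $\varphi^*u$ for a rational function $u$ on $X$. If $u$ is not regular, then by normality it has a pole along a prime divisor. At a general point $x$ of this divisor, $1/u$ is regular and vanishes. Choose $w\in\varphi^{-1}(x)$. Then $f\cdot\varphi^*(1/u)=1$ near $w$, although the second factor vanishes at $w$. This is a contradiction.
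\end{proof}

\subsection{Reductive Groups}\label{red-sec}

Let $G$ be a connected reductive group with Borel subgroup $TU$, where $T$ is a maximal torus and $U$ is unipotent. We say that $G$ has {\it classical type} if every simple factor of its Lie algebra has type $A$, $B$, $C$ or $D$. Right translation by $T$ grades $\C[G]^U$ by the dominant weights:
$$\C[G]^U=\bigoplus_\lambda \C[G]^U_\lambda .$$
The piece of weight $\lambda$ is dual to the irreducible representation $V_\lambda$ of highest weight $\lambda$. By \cite{VP}, for $\lambda\neq0$ the closure of the orbit of a highest weight vector in $V_\lambda$ is a normal cone, with coordinate ring $\bigoplus_{d\geqs0}\C[G]^U_{d\lambda}$. We call it the {\it highest weight cone} of $V_\lambda$.

\subsection{Forms and Spinors}\label{forms-sec}

We will treat symmetric and alternating bilinear forms together, and for this we fix two constants:
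$$(\epsilon,\nu)=(1,1)\ \text{in the symmetric case},\qquad (\epsilon,\nu)=(-1,2)\ \text{in the alternating case}.$$
The isometry group of a non-degenerate form in $d$ variables has dimension $d(d-\epsilon)/2$. The isotropic $a$-dimensional subspaces of a non-degenerate space of dimension $d+2a$ form a variety of dimension
\begin{equation}\label{isodim}
ad+a(a-\epsilon)/2.
\end{equation}
In both cases, a {\it Lagrangian} in a non-degenerate space $M$ of dimension $2m$ is an isotropic subspace of dimension $m$. We assume $m\geqs2$ in the symmetric case and $m\geqs 1$ in the alternating case. Fix a Lagrangian $E$, with basis $e_1,\dots,e_m$, and write $M=E\oplus E^*$ with
$$\langle (v,\alpha),(w,\beta)\rangle=\alpha(w)+\epsilon\beta(v).$$

In the alternating case, let $X(M,E)\subset\Lambda^mM$ be the union of the lines $\Lambda^mL$, as $L$ ranges over the Lagrangians.

In the symmetric case, the Clifford algebra of $M$, with relations $vw+wv=\langle v,w\rangle$, acts on the exterior algebra $\Lambda E^*$. Here $E$ acts by contraction and $E^*$ by exterior multiplication. We recall the following facts from \cite[Chapter III]{Ch}. Every Lagrangian annihilates a unique line in $\Lambda E^*$, whose non-zero elements are called {\it pure spinors}, and this line determines the Lagrangian. Pure spinors are even or odd, and this divides the Lagrangians into two families. Each family is an orbit of $\SO(M)$, and isometries of determinant $-1$ exchange the two. We let $X(M,E)$ consist of $0$ and the even pure spinors. The Lagrangian $E$ corresponds to the spinor $1$.

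We call $X(M,E)$ a {\it Lagrangian cone}. It is a highest weight cone for $\Sp(M)$ or $\Spin(M)$, so it is irreducible and normal. By (\ref{isodim}), its dimension is $1+m(m-\epsilon)/2\geqs 2$.

\section{Lagrangian Cones as Quotients}

In this section $X=X(M,E)$. We parametrize $X$ by a linear map together with a bilinear form. The idea is a linear version of the generating families used to parametrize Lagrangian submanifolds \cite{Hor}.

\subsection{The Parametrization}

Let $\cF=\Lambda^2E^*$ in the symmetric case and $\cF=S^2E^*$ in the alternating case, and view elements of $\cF$ as bilinear forms on $E$. For $\sigma\in\cF$ put
$$s(\sigma):=\exp(\sigma)\in\Lambda E^*,\qquad\text{respectively}\qquad s(\sigma):=\bigwedge_{i=1}^m\big(e_i+\sigma(e_i,\cdot)\big)\in\Lambda^mM.$$
The {\it leading coordinate} of a point of $X$ is its coefficient of $1$, respectively of $e_1\wedge\cdots\wedge e_m$. It is non-zero exactly over the Lagrangians transverse to $E^*$, and these are the graphs of the forms in $\cF$. Hence $(c,\sigma)\mapsto c\,s(\sigma)$ is a bijection from $\C^*\times\cF$ onto the open set $X_0\subset X$ where the leading coordinate is non-zero.

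Now let
$$W:=\End(E)\oplus\cF,\qquad \Gamma:=\{\gamma\in\GL(E)\ |\ \det(\gamma)^\nu=1\}.$$
The reductive group $\Gamma$ acts linearly on $W$ by $(B,\sigma)\cdot\gamma=(B\gamma,\gamma^*\sigma)$. For invertible $B$, define
$$\varphi(B,\sigma):=\det(B)^\nu\, s\big((B^{-1})^*\sigma\big).$$

\begin{lem}\label{poly-lem}
The map $\varphi$ extends to a $\Gamma$-invariant morphism $W\to X$, and
\begin{equation}\label{homog}
\varphi(tB,t^2\sigma)=t^{\nu m}\varphi(B,\sigma)\qquad\text{for all } t\in\C.
\end{equation}
\end{lem}

\begin{proof}
By Jacobi's identity, any minor of $B^{-1}$ multiplied by $\det(B)$ is a polynomial in $B$. In the symmetric case $s((B^{-1})^*\sigma)=(B^{-1})^*s(\sigma)$, and the matrix entries of $(B^{-1})^*$ on $\Lambda E^*$ are minors of $B^{-1}$. In the alternating case the coordinates of $s((B^{-1})^*\sigma)$ are, up to sign, minors of the matrix $(B^{-1})^{\mathsf T}\sigma B^{-1}$. By the Cauchy-Binet formula, each is a sum of products of one minor of $\sigma$ and two minors of $B^{-1}$.

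So in both cases $\varphi$ is polynomial, and it takes values in $X$ since $X$ is closed. Invariance and (\ref{homog}) are immediate for invertible $B$ and $t\neq 0$, and they follow in general by continuity.
\end{proof}

\subsection{Surjectivity}

The group $\GL(E)$ acts naturally on $\Lambda E^*$ and on $\Lambda^mM$, preserving $X$. The additive group $\cF$ also acts on $X$. In the symmetric case $\tau\in\cF$ acts by exterior multiplication by $\exp(\tau)$, and in the alternating case it acts through the shear $(v,\alpha)\mapsto(v,\alpha+\tau(v,\cdot))$ of $M$. In both cases $\tau\cdot s(\sigma)=s(\sigma+\tau)$, and $\tau$ moves Lagrangians by the shear $(v,\alpha)\mapsto(v,\alpha-\epsilon\tau(v,\cdot))$.

\begin{lem}\label{surj-lem}
The morphism $\varphi\colon W\to X$ is surjective.
\end{lem}

\begin{proof}
For $g\in\GL(E)$ we have $g\cdot s(\sigma)=\det(g)^{\nu-1}s((g^{-1})^*\sigma)$. Therefore
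$$\varphi(gB,\sigma)=\det(g)\,g\cdot\varphi(B,\sigma)\qquad\text{and}\qquad \varphi(B,\sigma+B^*\tau)=\tau\cdot\varphi(B,\sigma),$$
first for invertible $B$ and then for all $B$. Together with (\ref{homog}), this shows that the image of $\varphi$ contains $0$ and is stable under scalars, $\GL(E)$ and $\cF$.

Let $x\in X$ be non-zero, let $L$ be its Lagrangian, and let $r=\dim(L\cap E^*)$. After applying an element of $\GL(E)$, we may assume that $L\cap E^*$ is spanned by $e_1^*,\dots,e_r^*$. The projection of $L$ to $E$ is then the annihilator $E_1$ of this span, with basis $e_{r+1},\dots,e_m$. Modulo $L\cap E^*$, the subspace $L$ is the graph of a bilinear form on $E_1$. Because $L$ is isotropic, this form is the restriction of an element of $\cF$. After a shear, then, $L$ is spanned by $e_1^*,\dots,e_r^*,e_{r+1},\dots,e_m$. Up to a scalar, $x$ has become
$$x_r=e_1^*\wedge\cdots\wedge e_r^*,\qquad\text{respectively}\qquad x_r=e_1^*\wedge\cdots\wedge e_r^*\wedge e_{r+1}\wedge\cdots\wedge e_m.$$
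In the symmetric case $r$ is even, since $x_r\in X$.

It remains to show that $x_r$ is in the image. Let $B_t$ be the diagonal matrix whose first $r$ entries are $t$ and whose other entries are $1$. Let
$$\sigma=\sum_{i=1}^{r/2}e_{2i-1}^*\wedge e_{2i}^*,\qquad\text{respectively}\qquad\sigma=\sum_{i=1}^re_i^*\otimes e_i^*.$$
For $t\neq0$ we have $\varphi(B_t,\sigma)=t^{\nu r}s(t^{-2}\sigma)$, and this tends to $x_r$ as $t\to0$. Thus $\varphi(B_0,\sigma)=x_r$.
\end{proof}

\begin{thm}\label{cone-thm}
The morphism $\varphi$ induces an isomorphism $\C[X]\cong\C[W]^\Gamma$. In particular, the coordinate ring of a Lagrangian cone is a polynomial summand.
\end{thm}

\begin{proof}
The leading coordinate of $\varphi(B,\sigma)$ is $\det(B)^\nu$. So the fiber of $\varphi$ over a point $c\,s(\tau)$ of $X_0$ is
$$\{(B,B^*\tau)\ |\ \det(B)^\nu=c\},$$
which is a single $\Gamma$-orbit. By Lemmas \ref{poly-lem} and \ref{surj-lem}, we may apply Lemma \ref{igusa-lem}. The last statement follows from Lemma \ref{closure-lem}(3).
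\end{proof}

\section{Bounding the Codimension of Bad Lagrangians}\label{bad-sec}

Let $V$ be an $n$-dimensional space with a non-degenerate form, which is either symmetric with $n\geqs3$ or alternating with $n\geqs2$. Let $G$ be $\Spin(V)$ or $\Sp(V)$ accordingly. Choose isotropic vectors $e,e^*$ with $\langle e,e^*\rangle=1$, and let $V'$ be the orthogonal complement of their span. Let $G'\subset G$ be $\Spin(V')$ or $\Sp(V')$, let $P\subset G$ be the stabilizer of the line $\C e$, and let $U_P$ be the unipotent radical of $P$. The stabilizer of $e$ in $G$ is $G'\ltimes U_P$.

Write $\overline{V'}$ for a second copy of $V'$ with the form multiplied by $-1$. We will work in the orthogonal direct sum
$$M:=V\oplus\overline{V'},$$
which has dimension $2m$ with $m=n-1$. It contains the Lagrangian
$$L_0:=\{(ce+v,v)\ |\ c\in\C,\ v\in V'\}.$$
Let $X:=X(M,L_0)$, and let $x_0\in X$ be a non-zero point over $L_0$. Since $G$ is a subgroup of $\Spin(M)$ or $\Sp(M)$, it acts on $X$. The analysis of orbits below is of the kind familiar from the doubling method \cite{GPSR}, in which the two summands have equal dimension.

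\begin{lem}\label{triples-lem}
The Lagrangians in $M$ correspond bijectively to the triples $(K,K',\theta)$, where $K\subset V$ and $K'\subset V'$ are isotropic subspaces with $\dim K=\dim K'+1$, and $\theta\colon K^\perp/K\to K'^\perp/K'$ is an isometry. The Lagrangian $L$ corresponds to a triple with $K=L\cap V$ and $K'=L\cap\overline{V'}$.
\end{lem}

\begin{proof}
Given $L$, define $K$ and $K'$ as stated. A vector of $V$ is orthogonal to the projection of $L$ to $V$ if and only if it lies in $L^\perp=L$. So this projection is $K^\perp$, and likewise the projection of $L$ to $\overline{V'}$ is $K'^\perp$. The first projection has kernel $K'$, which gives $n-1=\dim K'+n-\dim K$.

The quotient $L/(K\oplus K')$ is therefore the graph of a linear isomorphism $\theta\colon K^\perp/K\to K'^\perp/K'$, and $L$ is isotropic exactly when $\theta$ is an isometry. Conversely, for any triple the preimage of the graph of $\theta$ in $K^\perp\oplus K'^\perp$ is isotropic of dimension $n-1$.
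\end{proof}

In particular, every Lagrangian meets $V$ non-trivially.

\begin{defn}
A Lagrangian $L\subset M$ is {\bf good} if $\dim(L\cap V)=1$, and {\bf bad} otherwise.
\end{defn}

Being good is an open condition, and $L_0$ is good.

\begin{prop}\label{codim-prop}
The Lagrangians with $\dim(L\cap V)=a$ have codimension at least $a(a-1)$ in the variety of Lagrangians. Thus the bad Lagrangians have codimension at least $2$.
\end{prop}

\begin{proof}
Put $b=a-1$ and $d=n-2a$, so that $\dim V=d+2a$, $\dim V'=d+2b$ and $m=a+b+d$. By Lemma \ref{triples-lem} and (\ref{isodim}), the Lagrangians in question form a set of dimension at most
$$\Big(ad+\frac{a(a-\epsilon)}2\Big)+\Big(bd+\frac{b(b-\epsilon)}2\Big)+\frac{d(d-\epsilon)}2=\frac{m(m-\epsilon)}2-ab.$$
Each component of the variety of Lagrangians has dimension $m(m-\epsilon)/2$.
\end{proof}

To describe the good locus, we use a one-parameter subgroup $h\colon\C^*\to G$. In the alternating case, $h(t)$ sends $e$ to $te$, sends $e^*$ to $t^{-1}e^*$, and fixes $V'$. In the symmetric case, $h(t)$ is the element $t\,ee^*+t^{-1}e^*e$ of the Clifford algebra. It acts on $V$ by sending $e$ to $t^2e$, sending $e^*$ to $t^{-2}e^*$, and fixing $V'$. Note that $h(-1)=-1$ in this case.

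\begin{prop}\label{orbit-prop}
The orbit $Gx_0$ consists of the non-zero points of $X$ whose Lagrangian is good. The stabilizer of $x_0$ is $U_P$, and $h(t)x_0=tx_0$.
\end{prop}

\begin{proof}
By Lemma \ref{triples-lem}, a good Lagrangian is the same as an isotropic line $K\subset V$ together with an isometry $K^\perp/K\to V'$. By Witt's theorem, the isometry group of $V$ is transitive on such pairs. In the symmetric case, an isometry of $V$ of determinant $-1$ exchanges the two families of Lagrangians in $M$. So in both cases $G$ is transitive on the good Lagrangians that correspond to lines in $X$.

An element of $G$ fixes $L_0$ if and only if it preserves $\C e$ and acts trivially on $e^\perp/\C e$. These elements form the group $h(\C^*)\,U_P$. (In the symmetric case this group contains the kernel of $\Spin(V)\to\SO(V)$, because $h(-1)=-1$.) Being unipotent, $U_P$ acts trivially on the line $\C x_0$.

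In the alternating case, $h(t)$ has determinant $t$ on $L_0$, so $h(t)x_0=tx_0$. In the symmetric case, $e\in L_0$ annihilates $x_0$. Since $ee^*+e^*e=1$, we have $ee^*x_0=x_0$, and again $h(t)x_0=tx_0$. Hence $Gx_0$ is stable under non-zero scalars, and the stabilizer of $x_0$ is $U_P$.
\end{proof}

\begin{thm}\label{closure-thm}
The orbit map $g\mapsto gx_0$ induces an isomorphism $\C[X]\cong\C[G]^{U_P}$. Consequently, $\C[G]^{U_P}$ is a polynomial summand.
\end{thm}

\begin{proof}
By Proposition \ref{orbit-prop}, the orbit $Gx_0\cong G/U_P$ is open in $X$. Its complement consists of the vertex and the points over bad Lagrangians. This has codimension at least $2$, by Proposition \ref{codim-prop} and the inequality $\dim X\geqs2$. Now apply Lemma \ref{codim2-lem} and Theorem \ref{cone-thm}.
\end{proof}

Since $G'$ normalizes $U_P$, it acts on $\C[G]^{U_P}$ by right translation. From now on we let $G'$ act on $\C[X]$ through Theorem \ref{closure-thm}.

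\begin{rem}
Theorem \ref{closure-thm} implies that each graded piece of $\C[X]$ is multiplicity free under $G\times G'$. Multiplicity-free branching rules for these rectangular representations are known; see Okada \cite{Ok}. What we need is the isomorphism of algebras.
\end{rem}

Table \ref{lowrank} lists some cases of low rank. In each row, $\dim X=\dim G-\dim U_P=\dim W-\dim\Gamma$.

\begin{table}[!ht]
$\begin{array}{|c|c|c|c|c|}
\hline
G&G'&\text{group of the cone }X&\dim X&\dim W\\ \hline\hline
\Spin_5&\Spin_3&\Spin_8&7&22\\ \hline
\Spin_7&\Spin_5&\Spin_{12}&16&51\\ \hline
\Spin_9&\Spin_7&\Spin_{16}&29&92\\ \hline
\Sp_4&\Sp_2&\Sp_6&7&15\\ \hline
\Sp_6&\Sp_4&\Sp_{10}&16&40\\ \hline
\end{array}$
\medskip
\caption{Affine closures of $G/U_P$ as Lagrangian cones.}\label{lowrank}
\end{table}

\section{Quadrics}

We now take $V=\C^n$ with the standard symmetric form, and keep the notation of Section \ref{bad-sec}. Thus $G=\Spin_n$, $G'=\Spin_{n-2}$, and $X$ is the cone of pure spinors for $\Spin_{2n-2}$.

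\begin{thm}\label{quadric-thm}
For every $n\geqs3$, the ring $R_n=\C[x_1,\dots,x_n]/(x_1^2+\cdots+x_n^2)$ is isomorphic to $\C[X]^{\Spin_{n-2}}$. It is a graded direct summand of a polynomial ring in $(n-1)(3n-4)/2$ variables, in which each $x_i$ becomes a form of degree $2(n-1)$.
\end{thm}

\begin{proof}
Let $Q=\mathrm{Spec}\,R_n\subset V$ be the cone of isotropic vectors. It is normal, of dimension $n-1\geqs2$, and $Q-\{0\}$ is the $G$-orbit of $e$. The stabilizer of $e$ is $G'\ltimes U_P$. So Lemma \ref{codim2-lem} and Theorem \ref{closure-thm} give
$$R_n\cong\big(\C[G]^{U_P}\big)^{G'}\cong\C[X]^{G'}.$$
By Theorem \ref{cone-thm} and Lemma \ref{closure-lem}(3), both inclusions in
$$R_n\subset\C[X]\subset\C[W]$$
split. The dimension of $W$ is $(n-1)^2+(n-1)(n-2)/2=(n-1)(3n-4)/2$.

We now check the grading. A linear function $\ell$ on $V$ corresponds to the function $f\in\C[X]$ with $f(gx_0)=\ell(ge)$. By Proposition \ref{orbit-prop},
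$$f(t\,gx_0)=f(gh(t)x_0)=\ell(gh(t)e)=t^2f(gx_0).$$
By (\ref{homog}), $\varphi^*f$ is then homogeneous of degree $2(n-1)$, provided the entries of $B$ have degree $1$ and the coordinates $\sigma_{ij}$ of $\sigma$ have degree $2$. Finally, substitute $\sigma_{ij}=u_{ij}^2$ for new variables $u_{ij}$, $i<j$. This is a split inclusion of $\C[W]$ into a standard graded polynomial ring with the same number of variables.
\end{proof}

\begin{exam}
Let $n=7$, the first case not covered in \cite{Ma2}. Then $X$ lies in a half-spin representation of $\Spin_{12}$, and the forms of degree $2$ on $X$ span a space of dimension $462$. Under $\Spin_7\times\Spin_5$ this space has three irreducible summands, with dimensions
$$462=7\cdot1+21\cdot5+35\cdot10.$$
The first summand generates $R_7$. Composing with $\varphi$ gives seven forms of degree $12$ in $51$ variables that satisfy $x_1^2+\cdots+x_7^2=0$ and generate a direct summand.

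For $n=5$, the cone $X$ is the quadric in eight variables. Mallory's proof for $R_5$ also passes through this quadric.
\end{exam}

\begin{rem}
The proofs so far work over any algebraically closed field of characteristic $0$. Let $k$ be an arbitrary field of characteristic $0$, let $q$ be a quadratic form of rank $r\geqs3$ over $k$, and let $R=k[x_1,\dots,x_n]/(q)$. The inclusion $R\subset R\otimes_k\overline k$ splits, and $R\otimes_k\overline k$ is a polynomial ring over a non-degenerate quadric in $r$ variables. Hence $R$ is a direct summand of a regular ring.
\end{rem}

Combining Theorem \ref{quadric-thm} with the known obstructions gives a complete answer for smooth hypersurfaces.

\begin{cor}\label{hyp-cor}
Let $Z\subset\mathbb{P}^{n-1}$ be a smooth hypersurface of degree $d$, with $n\geqs3$. Its homogeneous coordinate ring $R$ is a polynomial summand if and only if $d\leqs2$.
\end{cor}

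\begin{proof}
The case $d=1$ is trivial, and the case $d=2$ is Theorem \ref{quadric-thm}. The case $d\geqs3$ is treated in \cite{Ma2}, and we recall the argument. If $n=3$, then $R$ does not have rational singularities, so it is excluded by \cite{Bo}. Let $n\geqs4$ and suppose $R$ is a polynomial summand. Then $R$ is a simple module over its ring of differential operators \cite[Proposition 3.1]{Sm}, and this forces the tangent bundle of $Z$ to be big \cite{Ma1}. But the tangent bundle of a smooth hypersurface of dimension at least $2$ and degree at least $3$ is not even pseudoeffective \cite{HLS}.
\end{proof}

\section{Flag Varieties and Covariants}

\subsection{The Basic Affine Space}

Theorem \ref{closure-thm} removes one node from the Dynkin diagram of a spin or symplectic group. The transfer principle lets us repeat this step.

\begin{thm}\label{basic-thm}
Let $G$ be a connected semisimple group of classical type, and let $U$ be a maximal unipotent subgroup. Then $\C[G]^U$ is a polynomial summand.
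\end{thm}

\begin{proof}
We argue by induction on $\dim G$, the trivial group being clear. The algebra $\C[G]^U$ is the ring of invariants of a finite central subgroup in the corresponding algebra for the universal cover. For a product of groups, it is the tensor product of the algebras of the factors. So by Lemma \ref{closure-lem} we may assume that $G$ is $\SL_n$, $\Sp_n$ or $\Spin_n$.

In the last two cases, let $U_P$ and $G'$ be as in Section \ref{bad-sec}. Then $A:=\C[G]^{U_P}$ is a polynomial summand by Theorem \ref{closure-thm}.

For $G=\SL_n$, let $U_P$ be the subgroup fixing $\C^{n-1}\subset\C^n$ pointwise, and let $G'=\SL_{n-1}$. Then $G/U_P$ is the set of injective maps in $\Hom(\C^{n-1},\C^n)$, whose complement has codimension $2$. So $A:=\C[G]^{U_P}$ is a polynomial ring by Lemma \ref{codim2-lem}. This step is the one underlying the quiver model of \cite{DKS}.

In every case we may take $U=U'\ltimes U_P$, where $U'$ is a maximal unipotent subgroup of $G'$. If $U'$ is trivial, then $\C[G]^U=A$ and we are done. Otherwise $G'$ is a connected semisimple group of classical type, of smaller dimension than $G$. It acts on $A$ by right translation, and (\ref{transfer}) gives
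$$\C[G]^U=A^{U'}\cong\big(A\otimes\C[G']^{U'}\big)^{G'}.$$
The right-hand side is a polynomial summand by the induction hypothesis and Lemma \ref{closure-lem}.
\end{proof}

\subsection{Horospherical Varieties}

Let $G$ be a connected reductive group. For a finitely generated monoid $\Sigma$ of dominant weights, put
$$R_\Sigma:=\bigoplus_{\lambda\in\Sigma}\C[G]^U_\lambda.$$
We call $\Sigma$ {\it normal} if $\Sigma=\Z\Sigma\cap\Q_{\geqs0}\Sigma$. An irreducible affine $G$-variety is {\it horospherical} if it has a dense orbit whose stabilizer contains $U$. By \cite{VP}, the normal affine horospherical varieties are exactly the spectra of the rings $R_\Sigma$ with $\Sigma$ normal.

When $G$ is a torus, $R_\Sigma$ is the monoid algebra $\C[\Sigma]$. Hochster's theorem \cite{Ho} says that $\C[\Sigma]$ is a polynomial summand if $\Sigma$ is normal and has no non-zero invertible element. In general a normal $\Sigma$ is the product of such a monoid with a lattice, so $\C[\Sigma]$ is a direct summand of a Laurent extension of a polynomial ring.

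\begin{thm}\label{horo-thm}
Let $G$ be a connected reductive group of classical type, and let $\Sigma$ be a finitely generated normal monoid of dominant weights. Then $R_\Sigma$ is a direct summand of a regular ring. If $\Sigma$ has no non-zero invertible element, which is automatic for semisimple $G$, then $R_\Sigma$ is a polynomial summand.
\end{thm}

\begin{proof}
Passing to a finite cover does not change $R_\Sigma$, so we may assume $G=G_1\times Z$ with $G_1$ semisimple and $Z$ a torus. Let $T_1$ be the maximal torus of $G_1$, and write $\lambda_1$ for the restriction of a weight $\lambda$ to $T_1$. Let $T_1$ act on $\C[G_1]^U$ by right translation, and on the monomial $z^\lambda\in\C[\Sigma]$ with weight $-\lambda_1$. Then
$$\big(\C[G_1]^U\otimes\C[\Sigma]\big)^{T_1}=\bigoplus_{\lambda\in\Sigma}\C[G_1]^U_{\lambda_1}\otimes z^\lambda\cong R_\Sigma$$
as algebras. The result follows from Theorem \ref{basic-thm}, Hochster's theorem, and the Reynolds operator of $T_1$.
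\end{proof}

\begin{cor}\label{flag-cor}
Let $G$ be a connected semisimple group of classical type, and let $P$ be any parabolic subgroup. Then the Cox ring of $G/P$ is a polynomial summand, and so is the section ring $\bigoplus_{d\geqs0}H^0(G/P,\mathcal{L}^{d})$ of every ample line bundle $\mathcal L$.
\end{cor}

\begin{proof}
We may assume $G$ is simply connected. By the Borel-Weil theorem, the Cox ring is $R_\Sigma$ for the monoid $\Sigma$ generated by a set of fundamental weights. The section ring is $R_\Sigma$ for the monoid generated by one dominant weight. Both monoids are free, hence normal.
\end{proof}

This covers all isotropic Grassmannians, and also the closures of the minimal nilpotent orbits in the classical simple Lie algebras, since these are highest weight cones.

\subsection{Covariants}

Invariants of a maximal unipotent subgroup need not split off from the ring they lie in. They do split off from a different polynomial ring.

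\begin{cor}\label{cov-cor}
Let a connected reductive group $G$ of classical type act on a polynomial summand $A$. Then $A^U$ is a polynomial summand. In particular, this holds for the algebra of covariants $\C[Y]^U$ of every finite dimensional representation $Y$ of $G$.
\end{cor}

\begin{proof}
Let $G_1$ be the derived subgroup of $G$, which contains $U$. By (\ref{transfer}), $A^U\cong(A\otimes\C[G_1]^U)^{G_1}$. Apply Theorem \ref{basic-thm} and Lemma \ref{closure-lem}.
\end{proof}

\begin{exam}
Let $H\subset G$ be connected semisimple groups of classical type, with maximal unipotent subgroups $U_H$ and $U$. The branching algebra $(\C[G]^U)^{U_H}$, whose graded pieces record the restriction multiplicities from $G$ to $H$, is a polynomial summand. Taking $H$ to be the diagonal in $H\times H$ gives the tensor product algebra of $H$.
\end{exam}

\subsection{The Cayley Plane}

Theorem \ref{closure-thm} for $\Spin_{10}$ also reaches a flag variety of type $E_6$.

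\begin{prop}\label{cayley-prop}
Let $Y$ be the highest weight cone of a $27$-dimensional irreducible representation $J$ of $E_6$. Then $\C[Y]$ is a polynomial summand.
\end{prop}

\begin{proof}
The cone $Y$ has dimension $17$. Let $\widehat P$ be the stabilizer of the highest weight line. Its nilradical $\mathfrak n$ is abelian, and its Levi subgroup has derived group $G=\Spin_{10}$. Under the Levi subgroup, $J=J_0\oplus J_1\oplus J_2$, where $J_0$ is the highest weight line, $J_1$ is a half-spin representation, and $J_2=V$ is the vector representation. We have $\mathfrak nJ_i\subset J_{i-1}$.

By the Bruhat decomposition, every $\widehat P$-orbit in $Y-\{0\}$ contains a weight vector. The weights of each $J_i$ form a single orbit of the Weyl group of $G$. So the points of $Y$ with non-zero $J_2$-component form the open set
$$Y^\circ=\exp(\mathfrak n)\,(Q-\{0\}),$$
where $Q\subset V$ is the cone of isotropic vectors. The remaining points lie in the product of $J_0$ with the cone of pure spinors in $J_1$, which has dimension $12$. Hence $\C[Y]=\C[Y^\circ]$.

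Let $H=G'\ltimes U_P$ be the stabilizer of $e\in Q$, where $G'=\Spin_8$. Projection to $J_2$ is a $G$-equivariant map $Y^\circ\to Q-\{0\}=G/H$. Its fiber over $e$ is $\exp(\mathfrak n)e$, of dimension $17-9=8$. Because $\mathfrak n$ is abelian, projection to $J_1$ identifies this fiber $H$-equivariantly with the linear subspace $N:=\mathfrak ne$.

As a representation of $G'$, the space $J_1$ is the sum of two irreducible representations of dimension $8$. So $N$ is irreducible under $G'$. The vectors of $N$ fixed by $U_P$ form a non-zero $G'$-stable subspace, and therefore $U_P$ acts trivially on $N$. We conclude that
$$\C[Y]=\C[G\times_HN]=\big(\C[G]^{U_P}\otimes\C[N]\big)^{G'},$$
which is a polynomial summand by Theorem \ref{closure-thm} and Lemma \ref{closure-lem}.
\end{proof}

\section{Local Cohomology and Differential Operators}\label{dmod-sec}

We finish by recording what the general theory of direct summands gives for our examples. Write $D_R$ for the ring of $\C$-linear differential operators on $R$.

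\begin{cor}
Let $R$ be one of the rings shown to be a polynomial summand above, for instance the Cox ring of a flag variety or an algebra of covariants of a group of classical type. Let $I\subset R$ be an ideal, and let $f\in R$ be non-zero.
\begin{enumerate}
\item Every local cohomology module $H^i_I(R)$ has finitely many associated primes.
\item The $D_R$-modules $R_f$ and $H^i_I(R)$ have finite length.
\item There are $\delta(s)\in D_R[s]$ and a non-zero $b(s)\in\Q[s]$, all of whose roots are negative rational numbers, such that $\delta(t)\cdot f^{t+1}=b(t)f^t$ for every $t\in\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
These three statements hold for every direct summand of a polynomial ring over a field of characteristic $0$. The first is proved in \cite{NB}, and the other two in \cite{AHN}.
\end{proof}

\begin{rem}
Three questions remain. First, we do not know whether Theorem \ref{basic-thm} holds for the exceptional groups. Second, our splittings use the linear reductivity of $\SL_{n-1}$ and $\Spin_{n-2}$, so they say nothing in positive characteristic. Third, Theorem \ref{quadric-thm} takes invariants in two stages, and we have no single group acting on a vector space that does both. Mallory \cite{Ma2} asks for a direct summand that is not the ring of invariants of a reductive group acting on a polynomial ring. The rings $R_n$ for odd $n\geqs7$ are now candidates.
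\end{rem}

\end{document}
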